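# The Dixmier–Moeglin equivalence for connected Hopf algebras and for Poisson–Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected Hopf algebra of finite Gelfand–Kirillov dimension over an algebraically closed field of characteristic zero satisfies the Dixmier–Moeglin equivalence. This settles the connected case of a conjecture of Bell and Leung. The cocommutative connected case is the classical theorem on enveloping algebras. We also prove the Poisson Dixmier–Moeglin equivalence for all finitely generated Poisson–Hopf algebras in characteristic zero, answering a question of Launois and León Sánchez.

## 1. Introduction

Unless stated otherwise, $k$ is algebraically closed of characteristic zero. A prime ideal $P$ of a noetherian $k$-algebra $R$ is *rational* if the centre of $\operatorname{Fract}(R/P)$ is algebraic over $k$. It is *locally closed* if the nonzero primes of $R/P$ have nonzero intersection. The algebra satisfies the *Dixmier–Moeglin equivalence* (DME) if its primitive, rational and locally closed primes coincide. The *Poisson DME* is the analogous statement for Poisson primes, with the Poisson centre in place of the centre and Poisson cores of maximal ideals in place of primitive ideals.

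### Previous results

Dixmier [Di] and Moeglin [Mo] proved the DME for enveloping algebras of finite-dimensional complex Lie algebras. Irving and Small [IS] extended it to all fields of characteristic zero. Bell and Leung [BL] proved it for affine cocommutative Hopf algebras of finite GK dimension, and conjectured it for all affine noetherian complex Hopf algebras of finite GK dimension. The pointed case is Question H of Brown and Gilmartin [BG] and is part of a conjecture of Brown and Stafford [BS]; see also [BBS, AHV].

Other known cases include many quantized coordinate rings [GL], a large class of Hopf domains of GK dimension two [GZ], Hopf Ore extensions of commutative affine Hopf algebras [BLM], and the double of the Jordan plane [BS]. To our knowledge the conjecture was open for *connected* Hopf algebras, those with coradical $k$. These need not be enveloping algebras, even as algebras [BGZ].

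Launois and León Sánchez [LL] proved the Poisson DME for cocommutative affine Poisson–Hopf algebras and asked whether cocommutativity can be removed. They gave connected Hopf algebras as a motivation. Other criteria require a group action with finitely many strata [Go, LWW]. Without a Hopf structure, both equivalences fail in every dimension at least four [BLLM].

### New results

**Theorem A.** *Every connected Hopf $k$-algebra $H$ of finite GK dimension satisfies the DME. More generally, so does $H\#kG$ for every finitely generated nilpotent-by-finite group $G$ acting on $H$ by Hopf automorphisms.*

The case $H=U(\mathfrak g)$ is the cocommutative theorem of Bell and Leung over $k$. We do not settle their conjecture in general, nor for all pointed Hopf algebras.

**Theorem B.** *Over any field of characteristic zero, every finitely generated Poisson–Hopf algebra satisfies the Poisson DME.*

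Theorem B is proved in §3, and its short proof is a model for the rest. For Theorem A, we use a Drinfeld associator to make a finite-dimensional Lie algebra act on all Yetter–Drinfeld modules over $H$ (§4). Its nilradical gives a chain of normal coideal subalgebras of $H$ (§5). Modulo a rational prime, the ideals at each step of the chain are controlled by a quotient of an ordinary enveloping algebra with an algebraic group action (§§6–7). This is a noncommutative counterpart of the "compound isotriviality" used in [BLM, LL].

## 2. Quoted results

**(Q1)** [Zh] If $H$ is connected of finite GK dimension, its coradical filtration $(H_n)$ is a Hopf algebra filtration, and $\operatorname{gr}H$ is a commutative polynomial algebra in finitely many variables. The antipode $S$ is bijective. The algebras in Theorem A are noetherian of finite GK dimension.

These algebras satisfy the Nullstellensatz by generic flatness, since $(\operatorname{gr}H)\#kG$ is constructible [MR, Chapter 9]. Hence locally closed primes are primitive and primitive ideals are rational. The corresponding Poisson implications hold for every finitely generated Poisson algebra; see [LL, §5]. **In both theorems it remains to prove that rational primes are locally closed.**

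**(Q2)** [Mo, IS] Rational primes of $U(\mathfrak g)$ are locally closed if $\dim\mathfrak g<\infty$. The same follows for quotients of $U(\mathfrak g)$, which include all finitely generated commutative algebras.

**(Q3)** [Lo1, Theorem 1; Lo2, Theorem 1], extending work of Moeglin–Rentschler and Vonessen. Let an affine algebraic group $\Gamma$ act rationally on an algebra $R$. Suppose that $R$ is $\Gamma$-prime and that the $\Gamma$-invariants of its extended centroid are $k$. Then $0=\bigcap_{g\in\Gamma}gP$ for some rational prime $P$. If $P$ is locally closed, the nonzero $\Gamma$-prime ideals have nonzero intersection.

**(Q4)** [De, 7.1 and 6.20] Let $\mathcal T$ be a $k$-linear abelian rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=k$ and a tensor generator. If every object has a vanishing exterior power, there is a symmetric monoidal equivalence $\omega:\mathcal T\to\operatorname{Rep}\Gamma$ for an affine algebraic group $\Gamma$. We extend $\omega$ to ind-objects.

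**(Q5)** [Dr, §5; BN], used in this form in [EK, §2] and [EG, §2]. Let $\mathcal B$ be a $k$-linear braided category of vector spaces with additional structure, with the usual tensor product and associativity and with braiding $c$. Suppose every vector of every $X_1\otimes\dots\otimes X_n$ is killed by a power of the augmentation ideal of the pure braid group algebra. Put $t=\log c^2$. There are universal noncommutative power series $f,\Phi$ with constant term $1$, and with $f(x,0)=f(0,y)=1$, such that:

- The constraints $\alpha=f(t\otimes1,1\otimes t)$ and $\sigma=ce^{-t/2}$ make $(\mathcal B,\otimes)$ a symmetric monoidal category $\mathcal B^s$.
- In $\mathcal B^s$, $t$ commutes with $\sigma$, and $t_{X,Y\otimes Z}=t_{12}+t_{13}$.
- The original constraints are $\alpha\Phi(t_{12},t_{23})$ and $\sigma e^{t/2}$.

**(Q6)** [Le] The DME passes from a noetherian algebra of finite GK dimension to an overring that is a finitely generated free module over it on both sides.

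We use (Q3) through the following lemma.

**Lemma 2.1.** *Let $\Gamma$ act rationally on a noetherian algebra $R$ whose rational primes are locally closed. Suppose that products of nonzero $\Gamma$-ideals are nonzero, and that every equivariant bimodule map from a nonzero $\Gamma$-ideal to $R$ is a scalar. Then there is a nonzero $\Gamma$-ideal $J$ such that every nonzero $\Gamma$-ideal contains a power of $J$.*

*Proof.* The ring $R$ is semiprime, so its extended centroid is the centre of $\operatorname{Fract}R$. An invariant element $q$ of this centre defines an equivariant bimodule map on the $\Gamma$-ideal $\{r\in R:qr\in R\}$. That ideal contains a regular element, so $q\in k$. By (Q3), the intersection $J$ of the nonzero $\Gamma$-primes is nonzero. By noetherian induction, every nonzero $\Gamma$-ideal contains a product of nonzero $\Gamma$-primes. ∎

## 3. Poisson–Hopf algebras

**Lemma 3.1.** *Let a Lie algebra $\mathfrak h$ act by $k$-derivations on a commutative domain $B$, with $(\operatorname{Fract}B)^{\mathfrak h}=k$. Suppose $B$ is generated over a stable subfield $L\supseteq k$ by a stable finite-dimensional $L$-subspace $V$. Then the nonzero stable primes of $B$ have nonzero intersection.*

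*Proof.* Consider finite-dimensional $L$-spaces with an $\mathfrak h$-action satisfying the Leibniz rule. By (Q4), the tensor subcategory generated by $V$ is equivalent to some $\operatorname{Rep}\Gamma$. Then $\omega B$ is a finitely generated commutative algebra whose $\Gamma$-ideals correspond to the stable ideals of $B$. An $\mathfrak h$-linear module map from a nonzero stable ideal to $B$ is multiplication by an element of $(\operatorname{Fract}B)^{\mathfrak h}=k$. Apply Lemma 2.1. ∎

**Proof of Theorem B.** First let $k$ be algebraically closed. Write the algebra as $O=\mathcal O(G)$, with multiplicative Poisson bivector $\pi$. Choose a basis $\xi_1,\dots,\xi_n$ of the right-invariant vector fields, and write
$$\{g,g'\}=\sum_{a,b}p_{ab}\,\xi_a(g)\xi_b(g'),\qquad \delta_a=\sum_bp_{ab}\xi_b .$$
The $\delta_a$ generate the same $O$-module as the Hamiltonian vector fields. Their $k$-span $\mathfrak h$ is the image under $\pi^\sharp$ of the right-invariant 1-forms. It is the Lie algebra of dressing vector fields [LW].

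The identity $\pi(xy)=L_x\pi(y)+R_y\pi(x)$ shows that a left translation changes $\pi$ by a right-invariant bivector. So $\mathfrak d=\operatorname{span}_k(\xi_a,\delta_a)$ is stable under left translations, and hence under brackets with the $\xi_a$. Thus $\mathfrak d$ is a finite-dimensional Lie algebra.

Put $w=\xi_1\wedge\dots\wedge\xi_n$, so that $\Lambda^n_O\operatorname{Der}O=Ow$. The Lie derivative extends the $\mathfrak h$-action to the polynomial ring $O[w]$. Let $X\subseteq Ow$ be the image of $\Lambda^n\mathfrak d$. It is finite-dimensional and $\mathfrak h$-stable. The space $Xw^{-1}$ is spanned by $1$ and the minors of $(p_{ab})$. It follows that $C=k[p_{ab}]$ is $\mathfrak h$-stable.

Let $P$ be Poisson-rational, and use bars for images modulo $P$. Let $I$ be a nonzero Poisson prime of $\bar O$.

*Case 1: $I\cap\bar C\neq0$.* Apply Lemma 3.1 to $R=k[\bar X]\subseteq\bar O[w]$, with $L=k$ and the Lie algebra $\mathfrak h\oplus kw\partial_w$. This gives $0\ne b\in R$ lying in all nonzero stable primes. Every element of $\bar C$ times a high power of $w$ lies in $R$. So $I[w]\cap R$ is a nonzero stable prime, and $I$ contains the coefficients of $b$.

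*Case 2: $I\cap\bar C=0$.* Put $L=\operatorname{Fract}\bar C$. Let $E$ be a finite-dimensional generating subspace of $O$ stable under left translations. Then $\delta_aE\subseteq CE$, so Lemma 3.1 applies to the localization $L\bar O$. Since $I$ extends to a nonzero stable prime of this ring, it contains a nonzero element of $\bar O$ independent of $I$.

Multiplying fixed nonzero elements from the two cases shows that $P$ is Poisson-locally closed.

Now let $k$ be arbitrary of characteristic zero. Primes minimal over Poisson ideals are Poisson. Choose a prime $P'$ of $O\otimes\bar k$ minimal over $P\otimes\bar k$. The domain $O'=(O\otimes\bar k)/P'$ is integral over $O/P$. Differentiating minimal polynomials shows that $P'$ is Poisson-rational. So some nonzero ideal $J'$ lies in every nonzero Poisson prime of $O'$.

A prime of $O'$ lying over a nonzero Poisson prime $I$ of $O/P$ is minimal over $IO'$, hence Poisson. Thus $I$ contains the nonzero ideal $J'\cap(O/P)$. ∎

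## 4. Dequantizing Yetter–Drinfeld modules

From now on $H$ is connected of finite GK dimension. Let $\mathcal B$ be the category of all left Yetter–Drinfeld (YD) modules. With the coaction written $\rho(x)=x_{-1}\otimes x_0$, the compatibility condition and the braiding are
$$\rho(h\cdot x)=h_1x_{-1}S(h_3)\otimes h_2\cdot x_0,\qquad c(x\otimes y)=x_{-1}\cdot y\otimes x_0. \tag{4.1}$$
Write $X^{co}$ for the coinvariants. With the action $h\cdot a=h_1aS(h_2)$ and the coaction $\Delta$, the algebra $H$ is commutative in $\mathcal B$: its multiplication $m$ satisfies $mc=m$.

Filter each $X\in\mathcal B$ by $X_n=\rho^{-1}(H_n\otimes X)$, so that $\rho(X_n)\subseteq\sum H_i\otimes X_{n-i}$. Give tensor products the tensor product filtration. For filtered maps, write $\phi\equiv\psi$ if $\phi-\psi$ strictly lowers the filtration.

For $h\in H_j$ and $x\in X_n$ we have
$$h\cdot x-\varepsilon(h)x\in X_{j+n-1}.$$
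To see this, split $h_2$ in (4.1) into its components in $k$ and $\ker\varepsilon$. The second component contributes to $H_{j+n-1}\otimes X$. The first contributes $h_1x_{-1}S(h_2)\otimes x_0$. This equals $\varepsilon(h)\rho(x)$ modulo $H_{j+n-1}\otimes X$, because $\operatorname{gr}H$ is commutative.

Hence $c\equiv\text{flip}$. So (Q5) applies, with $\alpha\equiv1$ and $\sigma\equiv\text{flip}$.

If a multiplication satisfies $mt=0$, it is associative, or commutative, in $\mathcal B$ if and only if it is so in $\mathcal B^s$. Indeed, the triple product kills all nonconstant terms of $f$, respectively $\Phi$. In particular $H$ is a commutative algebra in $\mathcal B^s$.

Etingof and Gelaki [EG] showed that connected Hopf algebras are quantizations of prounipotent Poisson groups. We need a version for modules, which we prove using ideas from [EK] and the construction of Ševera and Pulmann [Se, PS].

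**Proposition 4.1.** *There are a unipotent algebraic group $U$, a finite-dimensional Lie algebra $\mathfrak d\supseteq\mathfrak u=\operatorname{Lie}U$ on which $\mathfrak u$ acts nilpotently, and a symmetric $\mathfrak d$-invariant tensor $\tau\in\mathfrak u\otimes\mathfrak d+\mathfrak d\otimes\mathfrak u$. There is also a symmetric monoidal functor $F$ from $\mathcal B^s$ to $\mathfrak d$-modules, with tensor structure $\theta:FX\otimes FY\to F(X\otimes Y)$, such that:*

1. *$F$ does not change underlying spaces or maps, and $\theta\equiv1$. If $y\in Y^{co}$ and $t_{X,Y}=0$, then $\theta(x\otimes y)=x\otimes y$.*
2. *The $\mathfrak u$-action integrates to $U$, and $(FX)^U=X^{co}$. The algebra $O=FH$ is $\mathcal O(U)$ with the translation action.*
3. *$\theta^{-1}t\theta$ is the action of $\tau$.*
4. *Every $\mathfrak d$-submodule of $FX$ is a YD submodule of $X$.*

*Proof.* **The functor.** The map $x\mapsto\tilde x=S(x_{-1})\otimes x_0$ identifies $X$ with $(H\otimes X)^{co}$, with inverse $\varepsilon\otimes1$. The braiding acts as the flip on tensor products of coinvariants, so $(-)^{co}$ is lax symmetric monoidal on $\mathcal B^s$. So is $H\otimes-$. Let $F$ be their composite, and identify $FX$ with $X$.

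Then $\theta\equiv1$, so $\theta$ is bijective. If $y$ is coinvariant, then $\tilde y=1\otimes y$, and $\theta(x\otimes y)$ is represented by $\alpha_{H,X,Y}(\tilde x\otimes y)$. This equals $\tilde x\otimes y$ if $t_{X,Y}=0$, or if $x$ is also coinvariant. This proves (1).

The algebra $O=FH$ is commutative, and $\operatorname{gr}O=\operatorname{gr}H$. So $O$ is finitely generated.

**The group.** Multiplying the two middle factors in $\mathcal B^s$ gives
$$\mu:O\otimes FX=(H\otimes H)^{co}\otimes(H\otimes X)^{co}\longrightarrow(H\otimes H\otimes X)^{co}.$$
The same operation in $\mathcal B$ is $\mu_0(h\otimes x)=S(h_1)\otimes h_2S(x_{-1})\otimes x_0$. It is bijective, with filtered inverse $S^{-1}\otimes\varepsilon\otimes1$. Since $\mu\equiv\mu_0$, the map $\mu$ is bijective.

Define $\beta_X:FX\to O\otimes FX$ by inserting $1$ between $H$ and $X$ and then applying $\mu^{-1}$. Both insertion and $\mu$ are monoidal natural transformations, so $\beta$ respects tensor products. It is coassociative, since both iterates correspond to inserting $1\otimes1$. Its counit is $m:(H\otimes H)^{co}\to H^{co}=k$, which is $\varepsilon$. Thus $O$ is a bialgebra coacting on $F$.

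Using $\mu_0$ in place of $\mu$ would give $\rho$, so $\beta\equiv\rho$. Hence $O$ is a connected coalgebra, and $\operatorname{Spec}O$ is a unipotent group. Let $U$ be its opposite group, which acts on the left on $F$. The equation $\beta(x)=1\otimes x$ says that
$$S(x_{-1})\otimes1\otimes x_0=1\otimes S(x_{-1})\otimes x_0,$$
which holds exactly when $x\in X^{co}$. This proves (2).

Put $\gamma(x)=\theta^{-1}_{H,X}(\tilde x)\in(O\otimes FX)^U$. On $(H\otimes(H\otimes X))^{co}$, the map $(\varepsilon\otimes1)\theta^{-1}$ is multiplication of the first two factors in $\mathcal B^s$. Applying it to $1\otimes\tilde x$ gives $(\varepsilon\otimes1)\gamma(x)=x$. So $\gamma(x)$ is the unique equivariant function $U\to FX$ with value $x$ at the identity. In particular $\gamma(Y)\subseteq O\otimes Y$ for every $U$-submodule $Y$.

**The Lie algebra.** Let $\mathfrak D\supseteq\mathfrak u$ be the Lie algebra of natural endomorphisms of $F$ that obey the Leibniz rule on tensor products. Put $\tau_{X,Y}=\theta^{-1}t_{X,Y}\theta$. For $g\in O$, the operator
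$$y\mapsto(\varepsilon\otimes1)\tau_{H,Y}(g\otimes y)$$
belongs to $\mathfrak D$, by (Q5). By (Q5) and naturality with respect to $m$, it depends on $g$ as a derivation at $\varepsilon$. So it equals $\sum_a\varepsilon(u_ag)\delta_a$, where $(u_a)$ is a basis of $\mathfrak u$ and $\delta_a\in\mathfrak D$.

Since $t$ kills tensor products of coinvariants,
$$(\tau_{13}+\tau_{14}+\tau_{23}+\tau_{24})(\gamma(x)\otimes\gamma(y))=0 .$$
Apply $\varepsilon$ to the first and third factors. The first term vanishes because $mt=0$. Invariance gives $(\varepsilon u_a\otimes1)\gamma(x)=-u_ax$. We conclude that $\tau_{X,Y}$ is the action of
$$\tau=\sum_a(u_a\otimes\delta_a+\delta_a\otimes u_a)\in\mathfrak D\otimes\mathfrak D.$$

This tensor is $\mathfrak D$-invariant, since each $t_{X,Y}$ is a morphism. So the smallest subspace $\mathfrak s$ with $\tau\in\mathfrak s\otimes\mathfrak s$ is a finite-dimensional ideal of $\mathfrak D$. Put $\mathfrak d=\mathfrak u+\mathfrak s$. Reducing the second factor of $\tau$ modulo $\mathfrak d$ shows that all $\delta_a$ lie in $\mathfrak d$.

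As $\mathfrak d$ is finite-dimensional, it embeds $\mathfrak u$-linearly in $\operatorname{Hom}(M,FX)$ for some $X$ and some finite-dimensional $U$-submodule $M\subseteq FX$. So $\mathfrak u$ acts nilpotently on $\mathfrak d$. This proves (3).

**Submodules.** Let $Y\subseteq FX$ be a $\mathfrak d$-submodule, and let $Z\in\mathcal B$. The morphism
$$\psi=(m\otimes1\otimes1)(1\otimes c_{Z,H}\otimes1):(H\otimes Z)\otimes(H\otimes X)\to H\otimes(Z\otimes X)$$
sends $\tilde z\otimes\tilde x$ to $\widetilde{z\otimes x}$, as one sees by applying $\varepsilon$ to the first factor. Transport $F\psi$ by $\theta$ to a map
$$\Psi:O\otimes FZ\otimes O\otimes FX\to O\otimes FZ\otimes FX.$$
Then $\theta^{-1}(z\otimes x)=(\varepsilon\otimes1\otimes1)\Psi(\gamma(z)\otimes\gamma(x))$.

By (Q5), $\Psi$ is a composite of permutations, multiplication in $O$, and locally finite series in the $\tau_{ij}$. Each of these preserves the condition that the last factor lie in $Y$. So $\theta^{-1}$ preserves $Z\otimes Y$. Since $\theta\equiv1$, so does $\theta$.

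Take $Z=H$. For $y\in Y$ we get $\tilde y=\theta\gamma(y)\in H\otimes Y$, so $Y$ is a subcomodule. Moreover $c^2=\theta e^\tau\theta^{-1}$ preserves $H\otimes Y$, and $(\varepsilon\otimes1)c^2(h\otimes y)=h\cdot y$. So $Y$ is a submodule. ∎

By (4), the essential image of $F$ is closed under subquotients. Applying (4) to graphs shows that $F$ is full. By naturality of $\theta$, the product of two YD submodules of an algebra $T$ in $\mathcal B$ is the same subspace whether computed in $T$ or in $FT$.

## 5. A chain of normal coideal subalgebras

We use two elementary consequences of connectedness.

First, an element of a convolution algebra $\operatorname{Hom}(H,R)$ is invertible if its value at $1$ is. This follows from a geometric series.

Second, let $K\subseteq H$ be a left coideal subalgebra, and let $M\ne0$ be a left or right $K$-module in the category of left $H$-comodules. Then $M$ has a nonzero coinvariant. Its annihilator in $K$ is a subcomodule not containing $1$, so it is zero. By transfinite induction, $M$ has a filtration whose factors are free of rank one on coinvariant generators. In particular $M$ is free. Taking $M=H$ shows that $K$ is noetherian.

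**Proposition 5.1.** *There are YD subalgebras $K_0\subseteq\dots\subseteq K_r=H$ with the following properties.*

**(a)** *The algebra $K_0[z^{\pm1}]$, with $z$ a central variable of degree one, is a graded commutative algebra in $\mathcal B$ extending $K_0$. There is a finite-dimensional YD submodule $X\subseteq K_0z$ such that $K_0=\bigcup_nX^nz^{-n}$, $c^2=1$ on $X\otimes X$, and $\Lambda^nX=0$ for large $n$.*

**(b)** *Let $i<r$ and $K=K_i$. Then $K_{i+1}$ is generated as an algebra by a YD submodule $V\supseteq K$ which is a $K$-bimodule. The bimodule $W=V/K$ is a finite iterated extension of copies of $K$. The braiding on $W\otimes_KW$ has square $1$, and $\Lambda^n_KW=0$ for large $n$.*

Exterior powers here are formed using the braiding.

*Proof.* **Step 1: Lie theory.** Let $\mathfrak g\subseteq\mathfrak d$ consist of the elements whose vector field on $U$ vanishes at the identity. Then $\mathfrak d=\mathfrak u\oplus\mathfrak g$.

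Let $\mathfrak n$ be the common kernel of the composition factors of the adjoint representation of $\mathfrak d$. It is a nilpotent ideal. The quotient $\mathfrak l=\mathfrak d/\mathfrak n$ has a faithful semisimple representation in which $\mathfrak u$ acts nilpotently. So $\mathfrak l$ is reductive, with a triangular decomposition $\mathfrak l_-\oplus\mathfrak l_0\oplus\mathfrak l_+$ such that $\mathfrak u$ maps into $\mathfrak l_+$.

The image of $\tau$ is an invariant quadratic form on $\mathfrak l^*\cong\mathfrak l$ that vanishes on $\mathfrak l_0$. Conjugates of $\mathfrak l_0$ are dense, so this form is zero. Thus
$$\tau\in\mathfrak n\otimes\mathfrak d+\mathfrak d\otimes\mathfrak n. \tag{5.1}$$
For any ideal $\mathfrak a$, the image of $\tau$ in $(\mathfrak d/\mathfrak a)\otimes\mathfrak d$ is $\mathfrak a$-invariant. Writing $\mathfrak z(\mathfrak a)$ for the centralizer, we get
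$$\tau\in\mathfrak a\otimes\mathfrak d+\mathfrak d\otimes\mathfrak z(\mathfrak a). \tag{5.2}$$

The image $\mathfrak q$ of $\mathfrak g$ in $\mathfrak l$ is parabolic. Indeed, choose $h\in\mathfrak l_0$ on which all positive roots take positive integer values. Since $\mathfrak q+\mathfrak l_+=\mathfrak l$, the algebra $\mathfrak q$ meets $h+\mathfrak l_+=\exp(\operatorname{ad}\mathfrak l_+)h$. After conjugating the decomposition we may assume $h\in\mathfrak q$. Then $\mathfrak q$ is graded by $\operatorname{ad}h$, so it contains $\mathfrak l_-\oplus\mathfrak l_0$. In particular $\mathfrak q$ is its own normalizer.

**Step 2: the chain.** Let $\tilde U$ be the unipotent group of the nilpotent Lie algebra $\mathfrak u+\mathfrak n$. Let $\tilde G$ be the subgroup with Lie algebra $\mathfrak g\cap(\mathfrak u+\mathfrak n)$. Homogeneous spaces of unipotent groups are affine, and orbits of unipotent groups in affine varieties are closed. Hence $U\to\tilde U/\tilde G$ is an isomorphism.

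The resulting action of $\mathfrak u+\mathfrak n$ on $O$ is the given one. Indeed, both are $U$-equivariant maps into vector fields, and they have the same values at the identity.

Put $\mathfrak n_0=\mathfrak n$ and $\mathfrak n_{i+1}=[\mathfrak n,\mathfrak n_i]$, and choose $r$ with $\mathfrak n_r=0$. Let $N_i$ be the corresponding normal subgroups of $\tilde U$. Then
$$C_i=O^{\mathfrak n_i}=\mathcal O(Y_i),\qquad Y_i=\tilde U/\tilde GN_i,$$
is a $\mathfrak d$-stable subalgebra of $O$. By Proposition 4.1(4), $C_i=FK_i$ for a YD subalgebra $K_i$ of $H$.

**Step 3: proof of (b).** Write $C=C_i$. The fibre of $Y_{i+1}\to Y_i$ over the base point is an affine space. The group $\tilde GN_i$ acts on it by affine maps, and $N_i$ acts by all translations. So $Y_{i+1}\to Y_i$ is an affine bundle. Its fibrewise affine functions form the $\mathfrak d$-stable $C$-module
$$V=\{g\in C_{i+1}:\mathfrak n_ig\subseteq C\}.$$
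Thus $V$ generates $C_{i+1}$, and $V/C$ is locally free of finite rank. As a subspace of $H$, $V$ is therefore a YD submodule and a $K$-bimodule, and it generates $K_{i+1}$.

The module $\operatorname{gr}V$ is free over $\operatorname{gr}K=\operatorname{gr}C$, by the freeness remark applied to $\operatorname{gr}H$. Its rank is finite, because independent homogeneous elements lift to $C$-independent elements of $V$. So $W$ is a finitely generated left $K$-module. It thus has a finite filtration whose factors are free on one coinvariant generator. The identity $wa=(w_{-1}\cdot a)w_0$ shows that this is a filtration by bimodules, with factors isomorphic to $K$.

Differentiation along $\mathfrak n_i$ embeds $FW=V/C$ in $C\otimes M$, where $M=(\mathfrak n_i/\mathfrak n_{i+1})^*$. This embedding is $C$-linear and $\mathfrak d$-linear. The tensor $\tau$ acts as zero on $M\otimes M$ by (5.1), and on $C\otimes M$ and $M\otimes C$ by (5.2). On $C\otimes C$ it is killed by multiplication. Since $FW\otimes_CFW$ embeds in $C\otimes M\otimes M$, the projection
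$$FW\otimes FW\to FW\otimes_CFW$$
kills the image of $\tau$.

Now let $p_n:W^{\otimes n}\to W^{\otimes_Kn}$ be the projection in $\mathcal B$. The balanced map $W\otimes K\otimes W\to W\otimes_KW$ kills $t\otimes1$ and $1\otimes t$, because both action maps kill $t$. So it is unchanged by $\alpha$, and $p_2$ factors through the tensor product over $K$ formed in $\mathcal B^s$. By the previous paragraph $p_2t=0$. That is, $c^2=1$ on $W\otimes_KW$.

It follows that $p_n$ is invariant under pure braids. Hence $W^{\otimes_Kn}$ is an $S_n$-equivariant quotient of $(FW)^{\otimes_Cn}$. So $\Lambda^n_KW=0$ when $n$ exceeds the rank of $FW$.

**Step 4: proof of (a).** The algebra $\mathfrak l$ acts on $Y_0$, with isotropy algebra $\mathfrak q$ at the base point. Let $d=\dim Y_0$. Let $v$ be a $U$-invariant volume form on $Y_0$, and let $z=v^{-1}$ be the dual polyvector. The Lie derivative makes $\mathfrak l$ act on $C_0[z^{\pm1}]$, the sum of all powers of the anticanonical module.

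Let $X\subseteq C_0z$ be the image of $\Lambda^d\mathfrak l$. It is a nonzero $U$-module, so it contains $z$. The space $Xz^{-1}$ consists of the coordinate functions of the $U$-orbit map of a basis vector of $\Lambda^d(\mathfrak l/\mathfrak q)^*\subseteq\Lambda^d\mathfrak l^*$. Since $\mathfrak q$ is its own normalizer, this orbit is isomorphic to $Y_0$. It is also closed. Hence $C_0=\bigcup_nX^nz^{-n}$.

We now transfer this to $\mathcal B$. The module of differentials of $C_0$ is a $\mathfrak d$-subquotient of $C_0\otimes C_0$. So each $C_0v^n$ with $n\geq0$ is a subquotient of a tensor power of $C_0$. Thus $C_0[v]=FT$ for a commutative algebra $T$ in $\mathcal B^s$. By (5.1), $t_{T,T}=0$, so $T$ is a commutative algebra in $\mathcal B$. The element $v$ is coinvariant, hence central. By Proposition 4.1(1), $T=K_0[v]$.

Put $\tilde K=K_0[v^{\pm1}]$, with $v^{-1}$ coinvariant. The algebra map
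$$T\to\operatorname{Hom}(H,\tilde K),\qquad x\mapsto(h\mapsto h\cdot x),$$
sends $v$ to a unit, so it extends uniquely to $\tilde K$. The module axiom and condition (4.1) are equalities of algebra maps into $\operatorname{Hom}(H\otimes H,\tilde K)$ and $\operatorname{Hom}(H,H\otimes\tilde K)$ respectively. They hold on $T$, hence on $\tilde K$. So $\tilde K$ is a graded algebra in $\mathcal B$.

For $n>0$, consider the product $F(K_0v^{-n})\otimes C_0v^n\to C_0$. It is $\mathfrak d$-linear, and $\mathfrak n$ kills $C_0v^n$ and $C_0$. So $\mathfrak n\,F(K_0v^{-n})$ is annihilated by right multiplication by $v$, and is therefore zero. By (5.1), $t_{\tilde K,\tilde K}=0$.

Consequently $F\tilde K$ is associative, and right multiplication by $v^{\pm1}$ is the same in $\tilde K$ and in $F\tilde K$. Thus $F\tilde K=C_0[z^{\pm1}]$ as $\mathfrak d$-algebras. All the assertions of (a) now transfer from $F\tilde K$ to $\tilde K$. ∎

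## 6. Enveloping algebras inside tensor categories

Let $\mathcal C$ be a $k$-linear abelian rigid monoidal category, with objects of finite length and $\operatorname{End}(\mathbf 1)=k$. It need not be braided. A *half-braiding* on $X$ is a family of isomorphisms $e_{X,Y}:X\otimes Y\to Y\otimes X$, natural and multiplicative in $Y$. Objects with half-braidings form a rigid braided category, the centre of $\mathcal C$.

**Lemma 6.1.** *Let $W$ have a half-braiding with $e_{W,W}^2=1$ and $\Lambda^nW=0$ for some $n$. Let $\mathcal C_0$ be the full subcategory of subquotients of sums of tensor products of $W$ and its dual. Then $e$ induces a symmetry on $\mathcal C_0$, and there is a symmetric monoidal equivalence $\omega:\mathcal C_0\to\operatorname{Rep}\Gamma$ with $\Gamma$ algebraic.*

*Proof.* Let $X,Y$ be sums of tensor products of $W$ and its dual in the centre. Then $e_{X,Y}=e_{Y,X}^{-1}$. So this map respects $\mathcal C$-subobjects in both variables, and it induces a map $X'\otimes Y'\to Y'\otimes X'$ for any subquotients $X',Y'$.

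The induced map comes from $e_{X,Y'}$, so it is natural in $Y'$ and independent of the presentation of $Y'$. The same holds for $X'$ by symmetry. The axioms of a symmetry are inherited. Having a vanishing exterior power passes to duals, sums, tensor products and subquotients. Apply (Q4). ∎

The next result is a noncommutative analogue of the Kolchin–Ostrowski theorem on algebraic relations among antiderivatives.

**Proposition 6.2.** *With $W$ as above, let $0\to\mathbf 1\to V\to W\to0$ be an exact sequence of objects with compatible half-braidings. Let $B$ be an algebra in $\operatorname{Ind}\mathcal C$ generated by a morphism $V\to B$ that extends the unit. Filter $B$ by the images $B_n$ of $V^{\otimes n}$, and suppose $\operatorname{gr}B$ is commutative in $\operatorname{Ind}\mathcal C_0$. Let $B'$ be the largest subobject of $B$ in $\operatorname{Ind}\mathcal C_0$.*

*Then $B'$ is a subalgebra that meets every nonzero subobject of $B$, and $\omega B'$ is a quotient of the enveloping algebra of a finite-dimensional Lie algebra.*

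*Proof.* The category $\mathcal C_0$ is closed under tensor products and subquotients, and it contains all composition factors of $B$. This proves the first assertion.

**A connecting map.** Let $\mathcal R\in\operatorname{Ind}\mathcal C_0$ correspond to the regular representation $\mathcal O(\Gamma)$. Put $\mathcal E=\operatorname{Ext}^1_{\operatorname{Ind}\mathcal C}(\mathbf 1,\mathcal R)$. For $X\in\mathcal C_0$ there are natural isomorphisms
$$X\otimes\mathcal R\cong\omega X\otimes_k\mathcal R,\qquad \operatorname{Hom}(\mathbf 1,X\otimes\mathcal R)\cong\omega X.$$
For arbitrary $Z\in\mathcal C$ we have $\operatorname{Hom}(\mathbf 1,Z\otimes\mathcal R)=\omega Z_0$, where $Z_0$ is the largest subobject of $Z$ in $\mathcal C_0$. This holds because a map $\mathbf 1\to Z\otimes X$ with $X\in\mathcal C_0$ is the same as a map from a dual of $X$ to $Z$.

Now take an extension $0\to Y\to Z\to X\to0$ in $\mathcal C$ with $X,Y\in\mathcal C_0$. Applying $\operatorname{Hom}(\mathbf 1,-\otimes\mathcal R)$ gives a connecting map
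$$\partial:\omega X\to\omega Y\otimes\mathcal E.$$
It is natural in the extension, and its kernel is the image of $\omega Z_0$. The construction extends to ind-objects by taking unions.

Let $\xi:\omega W\to\mathcal E$ be the connecting map of $V$. It induces an injection on $M=\omega(V/V_0)$. For $X\in\mathcal C_0$, the extension $V\otimes X$ has connecting map $w\otimes x\mapsto x\otimes\xi(w)$, by the trivialization of $X\otimes\mathcal R$. Using the half-braiding of $V$, we deduce that $X\otimes V\otimes Y$ has connecting map
$$x\otimes w\otimes y\mapsto x\otimes y\otimes\xi(w)\qquad(X,Y\in\operatorname{Ind}\mathcal C_0). \tag{6.1}$$

**Generators of $B'$.** Let $B''\subseteq B'$ be the subalgebra generated by the image of $V_0$. Put $E_n=B''B_n$ and $E_{-1}=0$. Since $\operatorname{gr}B$ is commutative, multiplication gives surjections
$$\pi_n:\omega B''\otimes\operatorname{Sym}^nM\to\omega(E_n/E_{n-1}).$$

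For $n\ge1$, let $\partial_n$ be the connecting map of
$$0\to E_{n-1}/E_{n-2}\to E_n/E_{n-2}\to E_n/E_{n-1}\to0.$$
Filter $V^{\otimes n}$ by giving $\mathbf 1\subseteq V$ degree zero. Multiplication maps the top two layers of $B''\otimes V^{\otimes n}$ to this extension. So naturality and (6.1) give
$$\partial_n\pi_n(b\otimes w_1\cdots w_n)=\sum_j\pi_{n-1}(b\otimes w_1\cdots\widehat{w_j}\cdots w_n)\otimes\xi(w_j).$$

The differential $\operatorname{Sym}^nM\to\operatorname{Sym}^{n-1}M\otimes M$ is injective in characteristic zero, and $\xi$ is injective on $M$. Starting from $\pi_0=1$, induction shows that each $\pi_n$ is bijective and each $\partial_n$ is injective. Hence, for $n\ge1$, every subobject of $E_n$ that belongs to $\mathcal C_0$ lies in $E_{n-1}$. Therefore $B'=E_0=B''$.

Thus $\omega B'$ is generated by the finite-dimensional space $\omega(B'\cap B_1)$. Since $\operatorname{gr}B$ is commutative, this space is closed under commutators. ∎

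## 7. Proof of Theorem A

### 7.1. Preliminaries

Let $P$ be a rational prime of $H$. Put $A=H/P$ and $Q=\operatorname{Fract}A$, with the adjoint action of $H$. For $h\in H$ and $q\in Q$,
$$hq=(h_1\cdot q)h_2,\qquad qh=h_2\,(S^{-1}(h_1)\cdot q). \tag{7.1}$$
So $Q^H$ is the centre of $Q$, which is $k$.

**Lemma 7.1.** *Let $J\subseteq Q$ be a nonzero $H$-stable subspace.*

1. *$AJ=JA$ and $JQ=QJ=Q$. In particular, products of nonzero $H$-stable subspaces are nonzero.*
2. *Every $H$-linear map $\phi:J\to Q$ with $\phi(j)j'=j\phi(j')$ for all $j,j'\in J$ is a scalar.*

*Proof.* By (7.1), $AJ=JA$. Since $A$ is prime, $J$ has zero left and right annihilator in $Q$. As $Q$ is simple artinian, (1) follows.

If $\sum j_aq_a=0$, then $j\sum\phi(j_a)q_a=\phi(j)\sum j_aq_a=0$ for every $j\in J$. So $\phi$ extends to a right $Q$-linear, $H$-linear endomorphism of $JQ=Q$. This is left multiplication by an element of $Q^H=k$. ∎

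Let $A_i$ be the image of $K_i$ in $A$. It is noetherian and $H$-stable.

**Lemma 7.2.** *The ring $A_i$ is prime, and $D=\operatorname{Fract}A_i$ embeds in $Q$ as an $H$-stable subalgebra. The ring $DA=AD$ is the Ore localization of $A$ at the regular elements of $A_i$.*

*Proof.* Write $\hat a$ for the map $h\mapsto h\cdot a$. The assignment $a\mapsto\hat a$ is multiplicative for convolution.

For a prime $\mathfrak p$ of $A_i$, let $\mathfrak p'\subseteq\mathfrak p$ be the kernel of $A_i\to\operatorname{Hom}(H,A_i/\mathfrak p)$. It is $H$-stable. Filter the target by order of vanishing on the $H_n$. The associated graded ring is $(A_i/\mathfrak p)\otimes(\operatorname{gr}H)^*$, and the graded dual $(\operatorname{gr}H)^*$ is an enveloping algebra.

Let $a,b\notin\mathfrak p'$, and let $x,y$ be the initial forms of their images. Comparing leading PBW monomials gives $s\in A_i$ with $x\bar sy\ne0$. Then $asb\notin\mathfrak p'$. So $\mathfrak p'$ is prime.

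Some product of primes $\mathfrak p$ of $A_i$ is zero. By Lemma 7.1(1), one of the corresponding $\mathfrak p'$ is zero. Thus $A_i$ is prime.

If $s\in A_i$ is regular, then $\hat s$ is invertible in $\operatorname{Hom}(H,D)$. If also $sa=0$ with $a\in A$, then $\hat s*\hat a=0$, so $\hat a$ vanishes in $\operatorname{Hom}(H,D\otimes_{A_i}A)$. Thus the kernel of $A\to D\otimes_{A_i}A$ is an $H$-stable right ideal, hence an ideal by (7.1). It contains no regular element of $A$, so it is zero.

Therefore $s$ is invertible in $Q$, and $D\subseteq Q$. Since $\widehat{s^{-1}}=\hat s^{-1}$, the ring $D$ is $H$-stable. Finally, (7.1) gives $DA=AD$, which gives the Ore conditions. ∎

We prove the following statement by induction on $i$:

> $(*_i)$ Some nonzero ideal $J_i$ of $A$ lies in every prime $I$ of $A$ with $I\cap A_i\ne0$.

Statement $(*_r)$ says that $P$ is locally closed.

### 7.2. The base case

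The ring $\tilde A=A_0[z^{\pm1}]$ is prime. It is a graded $H$-module algebra, being a quotient of the algebra in Proposition 5.1(a). Braided commutativity gives $J\tilde A=\tilde AJ$ for every $H$-stable subspace $J$. So every nonzero such $J$ has zero annihilator on both sides.

Let $R\subseteq\tilde A$ be the subalgebra generated by the image of $X$. Apply Lemma 6.1 to $X$ in the category of finite-dimensional $H$-modules. Then $\omega R$ is a finitely generated commutative algebra. The grading gives it an action of $\Gamma\times\mathbb G_m$, whose stable ideals correspond to the graded $H$-ideals of $R$. Products of nonzero such ideals are nonzero.

Let $J$ be a nonzero graded $H$-ideal of $R$, and put $J^\flat=J\tilde A\cap A_0$. Then $J\tilde A=J^\flat\tilde A$. Let $\phi:J\to R$ be an $H$-linear bimodule map of degree zero. As in Lemma 7.1, it extends to an $H$-linear right module map $J\tilde A\to\tilde A$. The extension is also left linear, because $xy=(x_{-1}\cdot y)x_0$ for $x\in K_0[z^{\pm1}]$. Its restriction to $J^\flat$ is a scalar by Lemma 7.1(2). So $\phi$ is a scalar.

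By Lemma 2.1, we can choose $J\neq0$ with a power in every nonzero graded $H$-ideal of $R$. Let $I$ be a prime of $A$ with $I_0=I\cap A_0\neq0$. Since $K_0=\bigcup X^nz^{-n}$, the graded $H$-ideal $I_0\tilde A\cap R$ is nonzero. So it contains some $J^n$. Taking degree zero parts gives $(J^\flat)^n\subseteq I_0$, and hence $(J^\flat A)^n\subseteq I$. Thus $(*_0)$ holds with $J_0=J^\flat A$.

### 7.3. The inductive step

Let $K,V,W$ be as in Proposition 5.1(b), and let $D=\operatorname{Fract}A_i$. Consider $H$-equivariant $K$-bimodules $Y$ satisfying
$$ay=(a_1\cdot y)a_2\qquad(a\in K,\ y\in Y). \tag{7.2}$$
They are closed under subquotients and $\otimes_K$, and they include $Q$, $V$ and $W$.

Let $\mathcal C$ be the category of $H$-equivariant $D$-bimodules that satisfy (7.2) and are, as bimodules, finite iterated extensions of $D$. Since $D$ is simple artinian, $\mathcal C$ is abelian with objects of finite length. It is monoidal under $\otimes_D$, and $\operatorname{End}(\mathbf 1)=D^H=k$.

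**Rigidity.** Give the space of right $D$-linear maps $\phi:Y\to D$ the action $(h\cdot\phi)(y)=h_1\cdot\phi(S(h_2)\cdot y)$. It satisfies (7.2), because
$$((a_1\cdot\phi)a_2)(y)=a_1\cdot\big(\phi(y)\,(S(a_2)\cdot a_3)\big)=(a_1\cdot\phi(y))a_2=a\phi(y).$$
Give the space of left $D$-linear maps the action $(h\cdot\phi)(y)=h_2\cdot\phi(S^{-1}(h_1)\cdot y)$. It also satisfies (7.2), because
$$((a_1\cdot\phi)a_2)(y)=a_2\,\phi(S^{-1}(a_1)\cdot y)=\phi(ya)=(a\phi)(y).$$
Both spaces are iterated extensions of $D$, and the usual evaluation and coevaluation maps are $H$-linear. So $\mathcal C$ is rigid.

**Half-braidings.** The following construction is a case of [Sch]. Let $Z$ be $K$, $V$ or $W$, so that $xa=(x_{-1}\cdot a)x_0$ for $x\in Z$ and $a\in K$. Let $Y$ satisfy (7.2). The bijection $x\otimes y\mapsto x_{-1}\cdot y\otimes x_0$ sends
$$xa\otimes y-x\otimes ay\quad\text{to}\quad y'\otimes a'x'-y'a'\otimes x',$$
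where $y'\otimes a'\otimes x'=x_{-2}a_1\cdot y\otimes x_{-1}\cdot a_2\otimes x_0$. This last expression defines a bijection $Z\otimes K\otimes Y\to Y\otimes K\otimes Z$. So we obtain isomorphisms
$$Z\otimes_KY\cong Y\otimes_KZ.$$
They are $H$-linear, $K$-bilinear, natural in $Z$ and $Y$, and multiplicative in $Y$.

Taking $Y=D$ makes $Z_D=Z\otimes_KD\cong D\otimes_KZ$ an equivariant $D$-bimodule. By Proposition 5.1(b), it lies in $\mathcal C$. Taking $Y\in\mathcal C$ gives it a half-braiding. We obtain an exact sequence
$$0\to D\to V_D\to W_D\to0$$
with compatible half-braidings. The braiding on tensor powers of $W_D$ is the base change of the braiding on tensor powers of $W$ over $K$. So $W_D$ satisfies the hypotheses of Lemma 6.1.

**Conclusion.** Let $B\subseteq DA$ be the subalgebra generated by $D$ and $A_{i+1}$. It is generated by the multiplication map $V_D\to Q$. Since $mc=m$ in $H$, the algebra $\operatorname{gr}B$ is commutative in $\operatorname{Ind}\mathcal C_0$. Let $B'\supseteq D$ be the subalgebra given by Proposition 6.2.

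Rational primes of $\omega B'$ are locally closed by (Q2). The $\Gamma$-ideals of $\omega B'$ correspond to the $H$-ideals of $B'$, and equivariant bimodule maps correspond likewise. So Lemma 7.1 verifies the remaining hypotheses of Lemma 2.1. We obtain a nonzero $H$-ideal $J$ of $B'$ with a power in every nonzero $H$-ideal of $B'$. By Lemma 7.1(1), $JA=AJ$ is an ideal of $DA$. It meets $A$ nontrivially.

Let $I$ be a prime of $A$ with $I\cap A_{i+1}\ne0$ and $I\cap A_i=0$. Then $DI$ is a prime ideal of $DA$, and $DI\cap A=I$ [MR, 2.1.16]. The subobject $DI\cap B$ of $B$ is nonzero, so it meets $B'$. Hence $(JA)^n=J^nA\subseteq DI$ for some $n$. It follows that $JA\cap A\subseteq I$.

Thus $(*_{i+1})$ holds with $J_{i+1}=J_i\cap JA$, which is nonzero because $A$ is prime. This proves the DME for $H$.

### 7.4. Smash products

By (Q6) we may assume that $G$ is nilpotent. Let $P$ now be a rational prime of $H\#kG$. Put $A=(H\#kG)/P$ and $Q=\operatorname{Fract}A$, and let $R$ be the image of $H$.

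The ring $R$ is noetherian and $G$-prime, hence semiprime. Its regular elements form a $G$-stable Ore set in $R$, and hence an Ore set in $A=\sum_gRg$. They are regular in $A$, since $A$ is prime noetherian. So $D=\operatorname{Fract}R$ embeds in $Q$, and $D$ has no nonzero proper $G$-ideal.

Let $(Z_j)$ be the upper central series of $G$, and put $D_j=\sum_{g\in Z_j}Dg$. We show by induction that $D_j$ has no nonzero proper $G$-ideal.

For $g\in Z_{j+1}$, the $D_j$-bimodule $D_jg$ is stable under conjugation by $G$. By induction it is simple as a $G$-equivariant bimodule. These bimodules have sum $D_{j+1}$. So a nonzero $G$-ideal of $D_{j+1}$ contains the image of an equivariant bimodule embedding $\phi$ of some $D_jg$.

The element $y=\phi(g)g^{-1}$ centralizes $D_j$. For $x\in G$, put $u=xgx^{-1}g^{-1}\in Z_j$. Then $xyx^{-1}=uyu^{-1}=y$. So $y$ is central in $Q$, and $y\in k^\times$. The ideal therefore contains the unit $g$, which completes the induction.

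It follows that the localization $DA$ is simple. Hence every nonzero ideal of $A$ meets $R$.

Let $\Gamma$ be the Zariski closure of the image of $G$ in the algebraic group of filtered automorphisms of $H$. It acts rationally on $R$, with the same stable ideals as $G$. An equivariant bimodule map from a nonzero $G$-ideal to $R$ is multiplication by a $G$-invariant central element of $D$. Such an element is central in $Q$, so it is a scalar.

By the connected case, Lemma 2.1 applies to $R$. It gives a nonzero $G$-ideal $J$ with a power in every nonzero $G$-ideal of $R$. Every nonzero prime of $A$ then contains the nonzero ideal $JA$. So $P$ is locally closed, and Theorem A is proved. ∎
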